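\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage{hyperref}

\title[Poincaré inequality for a planar Coulomb gas]{A rotation proof of the Poincaré inequality\\ for a planar Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\mathrm{Var}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
  We give a short and elementary proof of the Poincaré inequality of Bolley,
  Chafaï, and Fontbona for the planar Coulomb gas with quadratic confinement.
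  It covers every number of particles and every temperature, requires no
  symmetry of the test function, and yields an explicit constant. Given two
  independent copies of the gas, we replace each product of two distances by
  the area of the corresponding parallelogram. The resulting measure is
  invariant under the rotation that Maurey and Pisier used for Gaussian
  vectors, and the orbits of this rotation are free of collisions. The Jensen
  inequality on the circle controls what is lost in the replacement. No
  Lyapunov function, local inequality, compactness, or integration by parts is
  needed.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction and statement of the result}

\subsection{The model and its equilibrium measure}

This note deals with $N\geq2$ labelled particles $x_1,\ldots,x_N$ in
$\dR^2\equiv\dC$, which repel each other logarithmically and are held together
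by a quadratic potential. We write $x=(x_1,\ldots,x_N)$,
$|x|^2=\sum_{i=1}^N|x_i|^2$, and $x_{ij}:=x_i-x_j$. The configurations without
collision form the open set
\[
  D:=\{x\in(\dR^2)^N:x_{ij}\neq0\text{ for all }i<j\}.
\]
For an inverse temperature $\beta_N>0$, the Coulomb gas is the probability
measure on $D$ given by
\begin{equation}\label{eq:PN}
  P^N(\dd x):=\frac{\e^{-a|x|^2}}{Z_N}\prod_{i<j}|x_{ij}|^{b}\,\dd x,
  \quad\text{where}\quad
  a:=\frac{\beta_N}{N}
  \quad\text{and}\quad
  b:=\frac{2\beta_N}{N^2}.
\end{equation}
The product has polynomial growth, so the normalizing constant $Z_N$ and all
the moments of $P^N$ are finite. The scaling is that of Bolley, Chafaï, and
Fontbona \cite{BCF}, in which $\beta_N=N^2$ corresponds to the complex Ginibre
ensemble. These authors construct a system of interacting Brownian particles
which is reversible for $P^N$, and they approach its trend to equilibrium
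through a Poincaré inequality.

\subsection{Poincaré inequality}

According to \cite[Th.~1.3]{BCF}, for every $N$ and $\beta_N$ there is a finite
constant $c_N$ such that
\begin{equation}\label{eq:PI}
  \Var_{P^N}(f)\leq c_N\,\dE_{P^N}(|\nabla f|^2)
\end{equation}
for all $\cC^\infty$ functions $f:D\to\dR$ with compact support in $D$. Here
$\nabla$ is the gradient of $\dR^{2N}$. Our purpose is to give a simpler proof
of this theorem. The proof also removes the condition on the support and
provides a value for $c_N$.

\begin{theorem}[Poincaré inequality]\label{th:main}
  Let $N\geq2$ and $\beta_N>0$. Every $\cC^1$ function $f:D\to\dR$ with
  $|\nabla f|\in L^2(P^N)$ belongs to $L^2(P^N)$ and satisfies \eqref{eq:PI}
  with
  \[
    c_N=\frac{\pi^2}{2}\,4^{\beta_N(N-1)/N}
    \left(\frac{N^2}{\beta_N}+\frac{N-1}{2}\right).
  \]
\end{theorem}

Theorem \ref{th:main} is proved in Section \ref{se:proof}, from the three
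formulas of Section \ref{se:formulas}.

The idea is to join two configurations $x$ and $y$ by the arc
$x\cos t+y\sin t$. This rotation of the pair $(x,y)$ does not preserve the
products $|x_{ij}||y_{ij}|$ which appear in $P^N\otimes P^N$. But it preserves
the areas $|x_{ij}\wedge y_{ij}|$, and these differ from the products only by a
sine. We therefore insert the sines in the measure, integrate along the arc,
and then remove the sines by passing through a third configuration.

\subsection{Comments and open problems}

\subsubsection{Earlier proofs}

The proof in \cite{BCF} follows the Lyapunov method of Bakry, Barthe, Cattiaux,
and Guillin \cite{BBCG}, with an exponential of the energy as Lyapunov
function. It requires a lower bound on the gradient of the energy near multiple
collisions \cite[Lem.~5.2]{BCF}, obtained from an identity on triples of
particles, as well as a local Poincaré inequality inside the non-convex set $D$.

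Another route is to conjugate the generator to a Schrödinger operator and to
argue by compactness. Becker and Menegaki \cite{BM} use this in dimension
$d\geq3$, and discuss the plane in their Appendix~A. Combined with a Dobrushin
criterion, it gives them a spectral gap uniform in $N$ at weak coupling.
Rosenzweig \cite{R} proves a logarithmic Sobolev inequality for $P^N$, uniform
in $N$ for each fixed value of $\beta_N/N$. This implies \eqref{eq:PI}, and rests
on weighted $\bar\partial$ estimates, strong $A_\infty$ weights, and random
transpositions, among other tools. For $\beta_N=N^2$ and permutation invariant
test functions, Chafaï \cite{C} and Suzuki \cite{S} found the optimal constant
in \eqref{eq:PI} by holomorphic projection.

We use none of these results. The argument below involves no differential
operator other than the gradient, and no cut-off or estimate near the
collisions. Its tools are the Fubini--Tonelli theorem, the Cauchy--Schwarz and
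Jensen inequalities, and the value of $\int_0^{2\pi}\log|\sin\theta|\,\dd\theta$.

\subsubsection{Origin of the method}

Integration along the arc $x\cos t+y\sin t$ is the argument of Maurey and
Pisier for Gaussian measures \cite{P}. Bobkov and Volzone \cite{BV} extended it
to rotationally invariant measures, such as Cauchy distributions. Passing
through a third point is the classical device behind the Doeblin condition and
the comparison of Markov chains by paths, see for instance \cite{DSC}. What we
add, and have not met in the literature, is the kernel \eqref{eq:K}, which makes
both ideas applicable to the Coulomb gas.

\subsubsection{Dependence on the number of particles}

The theorem of \cite{BCF} makes no claim on the size of $c_N$. Our constant is
explicit but exponential in $\beta_N$, and it does not recover the uniform
bounds of \cite{BM,R} or the sharp bounds of \cite{C,S}. It would be interesting
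to know whether another kernel could give a polynomial bound when
$\beta_N=N^2$.

\section{Useful formulas}\label{se:formulas}

From now on we write $P$ for $P^N$, and we denote the total exponent in
\eqref{eq:PN} by
\[
  \kappa:=b\,\frac{N(N-1)}{2}=\beta_N\frac{N-1}{N}.
\]

\medskip
\noindent{\bf Second moment.} View $Z_N$ as a function of $a$, with $b$ fixed.
By scaling, it is proportional to $a^{-N-\kappa/2}$, so that
\begin{equation}\label{eq:m}
  m_N:=\int\!|x|^2\,P(\dd x)=-\partial_a\log Z_N
  =\frac{N+\kappa/2}{a}=\frac{N^2}{\beta_N}+\frac{N-1}{2}.
\end{equation}
This value, which is also found in \cite{BCF}, serves only to make $c_N$
explicit.

\medskip
\noindent{\bf Area.} For $u,v\in\dR^2$, let $u\wedge v:=\det(u,v)$. By
bilinearity and antisymmetry, for all $t\in\dR$,
\begin{equation}\label{eq:area}
  (u\cos t+v\sin t)\wedge(-u\sin t+v\cos t)=u\wedge v.
\end{equation}

\medskip
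\noindent{\bf Kernel.} For $x,y\in D$, we set
\begin{equation}\label{eq:K}
  K(x,y):=\prod_{i<j}\left(\frac{|x_{ij}\wedge y_{ij}|}{|x_{ij}||y_{ij}|}\right)^{b}
  =\prod_{i<j}\bigl|\sin(\arg y_{ij}-\arg x_{ij})\bigr|^{b}\in[0,1].
\end{equation}
The denominators cancel the interaction terms of $P\otimes P$, which gives
\begin{equation}\label{eq:Q}
  Q(\dd x,\dd y):=K(x,y)\,P(\dd x)P(\dd y)
  =\frac{\e^{-a(|x|^2+|y|^2)}}{Z_N^2}
  \prod_{i<j}|x_{ij}\wedge y_{ij}|^{b}\,\dd x\,\dd y.
\end{equation}

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

All the functions that we integrate on product spaces are of constant sign, so
the order of integration can be changed freely.

\begin{lemma}[Rotation]\label{le:rotation}
  For every $\cC^1$ function $f:D\to\dR$,
  \[
    \int\!(f(x)-f(y))^2\,Q(\dd x,\dd y)
    \leq\frac{\pi^2}{4}\,m_N\,\dE_P(|\nabla f|^2).
  \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:rotation}]
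  For $t\in\dR$, set
  \[
    x(t):=x\cos t+y\sin t
    \quad\text{and}\quad
    y(t):=-x\sin t+y\cos t.
  \]
  The map $(x,y)\mapsto(x(t),y(t))$ is an orthogonal transformation of
  $\dR^{4N}$, and by \eqref{eq:area} it leaves each $x_{ij}\wedge y_{ij}$
  unchanged. By \eqref{eq:Q}, it therefore preserves $Q$.

  For $Q$-almost every $(x,y)$, all the $x_{ij}\wedge y_{ij}$ are nonzero. Since
  they are constant along the rotation, $x(t)\in D$ for every $t$. Now $x(0)=x$,
  $x(\pi/2)=y$, and $x'(t)=y(t)$, so the Cauchy--Schwarz inequality gives
  \[
    (f(x)-f(y))^2
    =\left(\int_0^{\pi/2}\!\nabla f(x(t))\cdot y(t)\,\dd t\right)^2
    \leq\frac{\pi}{2}\int_0^{\pi/2}\!|\nabla f(x(t))|^2\,|y(t)|^2\,\dd t.
  \]
  Integrating with respect to $Q$ and using its invariance, we get
  \[
    \int\!(f(x)-f(y))^2\,Q(\dd x,\dd y)
    \leq\frac{\pi^2}{4}\int\!|\nabla f(x)|^2\,|y|^2\,Q(\dd x,\dd y).
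  \]
  The lemma follows, because $Q\leq P\otimes P$.
\end{proof}

\begin{lemma}[Overlap]\label{le:overlap}
  For all $x,y\in D$,
  \[
    \int\!K(x,z)K(y,z)\,P(\dd z)\geq4^{-\kappa}.
  \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:overlap}]
  Let $z\in D$. Replacing $z$ by $\e^{\ii\theta}z$ adds $\theta$ to every
  $\arg z_{ij}$. The mean of $\log|\sin|$ over a period is $-\log2$, so by
  \eqref{eq:K} the mean of $\log K(x,\e^{\ii\theta}z)$ over $\theta\in[0,2\pi]$
  is $-\kappa\log2$. The same holds with $y$ in place of $x$. Hence, by the
  Jensen inequality,
  \[
    \frac{1}{2\pi}\int_0^{2\pi}\!K(x,\e^{\ii\theta}z)K(y,\e^{\ii\theta}z)\,\dd\theta
    \geq\e^{-2\kappa\log2}=4^{-\kappa}.
  \]
  We conclude by integrating in $z$ with respect to $P$, which is invariant
  under $z\mapsto\e^{\ii\theta}z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  Since $0\leq K\leq1$, we have for all $x,y,z\in D$
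  \[
    (f(x)-f(y))^2K(x,z)K(y,z)
    \leq2(f(x)-f(z))^2K(x,z)+2(f(y)-f(z))^2K(y,z).
  \]
  Integrate this with respect to $P\otimes P\otimes P$. Lemma \ref{le:overlap} on
  the left and Lemma \ref{le:rotation} on the right give
  \begin{align*}
    4^{-\kappa}\iint\!(f(x)-f(y))^2\,P(\dd x)P(\dd y)
    &\leq4\int\!(f(x)-f(z))^2\,Q(\dd x,\dd z)\\
    &\leq\pi^2m_N\,\dE_P(|\nabla f|^2).
  \end{align*}
  The double integral is thus finite. Consequently $f-f(y)\in L^2(P)$ for some
  $y$, hence $f\in L^2(P)$, and the double integral equals $2\Var_P(f)$. This is
  \eqref{eq:PI} with $c_N=\frac{\pi^2}{2}4^{\kappa}m_N$, and $m_N$ is given by
  \eqref{eq:m}.
\end{proof}

\begin{remark}[Other exponents]
  Let $p\geq1$. If we use the Hölder inequality along the arc, and
  $|r+s|^p\leq2^{p-1}(|r|^p+|s|^p)$ in the last step, the same proof gives
  \[
    \iint\!|f(x)-f(y)|^p\,P(\dd x)P(\dd y)
    \leq4^{\kappa}\pi^p\,\dE_P(|x|^p)\,\dE_P(|\nabla f|^p).
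  \]
  The case $p=1$ is a Cheeger inequality for the Coulomb gas.
\end{remark}

\begin{remark}[Other weights]
  The only property of the maps $x\mapsto x_{ij}$ that we used is that they are
  nonzero complex linear forms, and the exponents need not be equal. Let
  $\ell_1,\ldots,\ell_n$ be any such forms on $\dC^N$ and let
  $a,b_1,\ldots,b_n>0$. Then the probability measure with density proportional
  to $\e^{-a|x|^2}\prod_r|\ell_r(x)|^{b_r}$ satisfies the Poincaré inequality with
  constant $\frac{\pi^2}{2}4^{\kappa}(N+\kappa/2)/a$, where $\kappa=\sum_rb_r$.
  This covers particles with unequal positive charges.
\end{remark}

\end{document}
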